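\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{Connected graphs of large chromatic number\\ are Ramsey isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs are Ramsey equivalent if they have the same Ramsey graphs, and a connected graph is Ramsey isolated if no other connected graph is Ramsey equivalent to it. Savery proved that Ramsey equivalent graphs have the same chromatic number. We show that every connected graph of chromatic number at least 13 is Ramsey isolated. The same is true of every connected graph of average degree at least 16 and of every 3-connected graph. We also show that no two non-isomorphic 2-connected graphs are Ramsey equivalent. All of these results hold for any number of colours.
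\end{abstract}

\section{Introduction}

Fix an integer $q\geq 2$. We write $F\rightarrow(G)_q$, and call $F$ a $q$-Ramsey graph for $G$, if whenever the edges of $F$ are coloured with $q$ colours, some colour class contains a copy of $G$. Graphs $G$ and $H$ with the same $q$-Ramsey graphs are called $q$-equivalent, written $G\sim_q H$. The case $q=2$ is known as Ramsey equivalence and goes back to Szab\'o, Zumstein, and Z\"urcher \cite{szabo}.

Non-isomorphic graphs can be Ramsey equivalent. For instance, Bloom and Liebenau \cite{bloom} showed that for $n\geq 4$ the clique $K_n$ is equivalent to the disjoint union of $K_n$ and $K_{n-1}$. In every known example one of the two graphs is disconnected, and Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{fox} asked whether this must be so.

One line of work on their question looks for Ramsey distinguishing parameters, meaning those on which equivalent graphs must agree. The clique number \cite{folkman,nesetril}, the odd girth \cite{nesetril2}, and the girth \cite{reiher} are examples. Following partial results of Axenovich, Rollin, and Ueckerdt \cite{axenovich}, Savery \cite{savery} proved that the chromatic number is another, for every $q$.

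A second line of work compares graphs within a class. Clemens, Liebenau, and Reding \cite{clemens} showed that non-isomorphic 3-connected graphs are never equivalent, and Attwa \cite{attwa} has recently shown the same for trees with $q=2$. These results do not say what happens when only one of the graphs lies in the class. They leave open, for example, whether a 3-connected graph can be equivalent to itself with a pendant edge attached. A connected graph which is equivalent to no other connected graph is called Ramsey isolated. This has been established for cliques \cite{fox}, for paths, stars, and connected graphs on at most five vertices \cite{axenovich}, and for certain further families including odd cycles \cite{savery}. The analogous problem for vertex colourings was settled by Axenovich and Schmitteckert \cite{vertex}.

Our main result shows that every connected graph which is not very sparse is Ramsey isolated. Recall that the vertex cover number of a graph is the least number of vertices meeting all of its edges.

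\begin{theorem}\label{main}
Let $q\geq 2$ and let $G$ be a connected graph such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ has a 3-connected subgraph with vertex cover number at least $9$, or
\item some 3-connected graph has exactly one copy in $G$.
\end{enumerate}
Then every graph which is $q$-equivalent to $G$ has a component isomorphic to $G$.
\end{theorem}

\begin{corollary}\label{cor}
Let $q\geq2$ and let $G$ be a connected graph which has chromatic number at least $13$, or has average degree at least $16$, or is 3-connected. Then every connected graph which is $q$-equivalent to $G$ is isomorphic to $G$.
\end{corollary}

Thus, for connected graphs of chromatic number at least 13, the conclusion of Savery's theorem can be strengthened from equality of chromatic numbers to isomorphism. Our second result needs no density assumption, and extends the theorem of Clemens, Liebenau, and Reding to 2-connected graphs.

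\begin{theorem}\label{two}
Let $q\geq 2$ and let $G$ be 2-connected. Then every graph which is $q$-equivalent to $G$ has a block isomorphic to $G$. In particular, no two non-isomorphic 2-connected graphs are $q$-equivalent.
\end{theorem}

These results do not answer the question of Fox et al.\ in full. We describe the cases that remain at the end of the paper.

To separate $G$ from a connected graph $H$, we build a Ramsey graph for $G$ with a colouring in which each monochromatic component is either a copy of $G$ or too simple to contain $H$. This is the strategy used for cliques in \cite{fox}. Our main tool is the girth Ramsey theorem of Reiher and R\"odl \cite{reiher}. The next section contains the lemmas we need and the proofs of Theorem~\ref{main} and Corollary~\ref{cor}. In the last section we prove Theorem~\ref{two} and discuss open problems.

All graphs are finite and simple, and copies of graphs need not be induced. We write $H\subseteq G$ if $G$ contains a copy of $H$, and $G-X$ for the result of deleting a set $X$ of vertices or of edges. The number of edges of $G$ is $e(G)$, and $[q]=\{1,\dots,q\}$.

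\section{Preliminary lemmas and proof of Theorem~\ref{main}}

A \emph{circuit} of length $\ell\geq2$ in a hypergraph consists of distinct hyperedges $E_1,\dots,E_\ell$ and distinct vertices $v_1,\dots,v_\ell$ with $v_i\in E_i\cap E_{i+1}$, where indices are taken modulo $\ell$. The \emph{girth} is the least length of a circuit. A hypergraph is \emph{linear} if its girth exceeds two, a \emph{hyperforest} if it has no circuit, and a \emph{hypertree} if it is a connected hyperforest. Its chromatic number is the least number of colours in a vertex colouring with no monochromatic hyperedge. We start with a theorem of Erd\H{o}s and Hajnal \cite{erdos}.

\begin{lemma}\label{eh}
For each $k\geq 2$ there are $k$-uniform hypergraphs whose girth and chromatic number are both arbitrarily large.
\end{lemma}

Call a sequence of hypergraphs \emph{forest-like} if each term meets the union of its predecessors either in at most one vertex, or in exactly the vertices of one hyperedge which belongs both to it and to a predecessor. Each step glues along a connected or empty piece, so by induction we have the following.
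\begin{itemize}
\item[($*$)] The union of a forest-like sequence of hyperforests is a hyperforest, and different components of any one term lie in different components of the union.
\end{itemize}

The next statement is the girth Ramsey theorem \cite[Theorem 1.7]{reiher}. It applies in particular when $W$ is a graph.

\begin{theorem}\label{grt}
For every uniform linear hypergraph $W$ and all $r,n\in\mathbb{N}$ there are a linear hypergraph $\cH$ and a family $\cW$ of induced copies of $W$ in $\cH$ with the following properties. Every $r$-colouring of the hyperedges of $\cH$ makes some member of $\cW$ monochromatic. Any $n$ or fewer members of $\cW$ all appear in some forest-like sequence of at most $2n$ members of $\cW$.
\end{theorem}

We may, and always will, assume that $\cH$ is the union of the members of $\cW$.

A \emph{sum} of graphs from a given class is a graph with a tree-decomposition in which every bag induces a member of the class, and any two adjacent bags meet in at most one vertex or in the two ends of an edge. Gluing two sums along at most one vertex, along an edge, or along a common bag gives a sum. Every 3-connected subgraph of a sum lies within one bag. Hence Theorem~\ref{grt} has the following consequence.
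\begin{itemize}
\item[($**$)] If $R$ is 3-connected and $R\not\subseteq H$, then $H$ has a $q$-Ramsey graph containing no copy of $R$. So $q$-equivalent graphs contain the same 3-connected graphs.
\end{itemize}

We need a version of Theorem~\ref{grt} which keeps track of the roles of vertices within hyperedges. A $k$-uniform hypergraph is \emph{labelled} if the vertices of each hyperedge are assigned the \emph{positions} $1,\dots,k$ bijectively. A vertex may have different positions in different hyperedges. Copies of labelled hypergraphs are required to preserve positions.

\begin{lemma}\label{labelled}
Let $W$ be a labelled $k$-uniform hyperforest with at least two hyperedges and no isolated vertices, and let $r,n\in\mathbb{N}$. There are a labelled linear $k$-uniform hypergraph $\cH$ and a family $\cW$ of copies of $W$ in $\cH$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item given $r$-colourings of the hyperedges and of the vertices of $\cH$, some member of $\cW$ has all its hyperedges of one colour and all its vertices of one colour;
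\item any collection of at most $n$ members of $\cW$ and hyperedges of $\cH$ is contained in a forest-like sequence whose terms are members of $\cW$ and single hyperedges of $\cH$.
\end{enumerate}
In \textup{(b)} the given members appear as terms, and the given hyperedges lie in terms.
\end{lemma}

\begin{proof}
We first show that any given labelled hypertree $T$ is contained in every labelled linear $k$-uniform hypergraph of large enough chromatic number. The argument is that of Burr \cite{burrtrees} for oriented trees. We use induction on the number of hyperedges, starting from a single vertex. Suppose $T$ is obtained from $T'$ by adding a hyperedge which meets $T'$ only in a vertex $x$, having position $p$. Put $D=|V(T)|$, and let $B$ be the set of vertices of the host which have position $p$ in fewer than $D$ hyperedges. Each non-empty $B'\subseteq B$ spans fewer than $D|B'|$ hyperedges, so $B$ can be greedily coloured with $kD$ colours. By induction there is a copy of $T'$ avoiding $B$. The image of $x$ has position $p$ in at least $D$ hyperedges, and by linearity one of them avoids the rest of this copy. This gives a copy of $T$.

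By Lemma~\ref{eh} we can now choose a $k$-uniform hypergraph $W_*$ without isolated vertices and of girth greater than $e(W)+3n$ which, however it is labelled, contains every labelled hypertree with at most $e(W)$ hyperedges. Let $W'$ be a disjoint union of copies of $W_*$, one for each component of $W$. Apply Theorem~\ref{grt} to $W'$ with parameters $r^{k+1}$ and $n$ to obtain $\cH$ and $\cW'$, and label $\cH$ arbitrarily. In each member of $\cW'$ mark one copy of $W$ whose components lie in different copies of $W_*$. Let $\cW$ be the family of marked copies.

For (a), record for each hyperedge its own colour and the colours of its vertices in order of position. Some member of $\cW'$ has the same record on all its hyperedges. For each $p<k$ this member contains a vertex having position $p$ in one hyperedge and $p+1$ in another. So all its vertices have the same colour, and its marked copy is as required.

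For (b), the given objects lie in the terms of a forest-like sequence $W'_1,\dots,W'_u$ of members of $\cW'$ with $u\leq 2n$. Let $z_i$ be the intersection of $W'_i$ with its predecessors. Form $W''_i\subseteq W'_i$ by keeping the marked copy, the given hyperedges that lie in $W'_i$, each $z_j$ which is a hyperedge of $W'_i$, and one hyperedge through each $z_j$ which is a vertex of $W'_i$. The sequence $W''_1,\dots,W''_u$ is still forest-like, with the same intersections. Each $W''_i$ has at most $e(W)+3n$ hyperedges, so is a hyperforest, and the components of its marked copy lie in different components of it. We can therefore list the marked copy and the remaining hyperedges of $W''_i$, starting with one that contains $z_i$, so that each meets the earlier ones in at most one vertex. Concatenating these lists proves (b).
\end{proof}

We next show how to force a prescribed colouring to appear somewhere in a graph. This will take the place of the signal senders of Burr, Erd\H{o}s, and Lov\'asz \cite{burr}.

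\begin{definition}
A \emph{coloured graph} is a graph with a fixed edge colouring in colours from $[q]$, which we call its \emph{intended colouring}. A set $S\subseteq E(G)$ is \emph{good} if $\emptyset\neq S\neq E(G)$ and every cycle of $G$ has at least two edges outside $S$. Given $G$ and $S$, a \emph{gadget} is a coloured copy of $G$ in which the edges of $S$ have one colour and all other edges have a second colour.
\end{definition}

If $S$ is good, then $(V(G),S)$ is a forest and every other edge of $G$ joins two different components of it. Note that a matching has at least two edges missing from every cycle.

\begin{lemma}\label{prescribe}
Let $S$ be a good set of edges in a graph $G$, and let $r,N\in\mathbb{N}$. Let $P$ be a coloured graph, let $L\subseteq V(P)$ span at least two edges, and let $J$ be the set of colours $j$ such that some edge of $P[L]$ does not have colour $j$. Then there are a coloured graph $F$ and a family $\cP$ of edge-disjoint coloured copies of $P$ in $F$ such that the following hold, where an edge is called \emph{thick} if it lies in a member of $\cP$ and \emph{thin} otherwise.
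\begin{enumerate}[label=\textup{(\alph*)}]
\item Thin edges have colours in $J$. In each member of $\cP$, the vertices outside $L$ lie in no other member and on no thin edge.
\item Let $\phi$ be a $q$-edge-colouring of $F$ with no monochromatic $G$, and colour the vertices of $F$ with $r$ colours. Then in some member of $\cP$ the vertices of $L$ all have the same colour, and $\phi$ agrees on $P[L]$ with the intended colouring up to a permutation of $[q]$.
\item Every cycle of length at most $N$ with at most one thin edge lies in a member of $\cP$.
\item Every subgraph of $F$ with at most $N$ vertices has a colour-preserving embedding into a sum of copies of $P$ and gadgets, under which no thin edge is mapped into one of these copies of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $L$ with $[k]$. For each edge $f$ of $P[L]$ and each colour $j$ other than that of $f$, take a copy of the forest formed by the edges of $S$. Enlarge each of its edges to a hyperedge by adding $k-2$ new vertices, labelled so that the two original vertices occupy the positions of the ends of $f$. Let $W$ be the disjoint union of these hyperforests over all pairs $(f,j)$. Apply Lemma~\ref{labelled} to $W$, with $\max\{r,q^{e(P)}\}$ colours and $n=N^2$, to obtain $\cH$ and $\cW$.

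Place a copy of $P$ on each hyperedge of $\cH$, identifying $L$ with the hyperedge according to positions and using new vertices for the rest. In each member of $\cW$, and for each $(f,j)$, we now have a copy of $S$ made of copies of $f$. Complete it to a gadget by adding thin edges of colour $j$, using new vertices for those vertices of $G$ which are not covered by $S$. Each thin edge either has a new end or joins two components of a member of $\cW$, so by ($*$) no multiple edges arise. Finally, for each pair of distinct colours in $J$ add a disjoint gadget in these two colours, with all its edges thin. Call the result $F_1$.

Clearly $F_1$ satisfies (a). A subgraph with at most $N$ vertices lies, apart from the disjoint gadgets, in the part of $F_1$ built on a forest-like sequence as in Lemma~\ref{labelled}(b). The part built on one term is a sum of copies of $P$ and gadgets. Successive parts are glued along at most one vertex or along a copy of $P$, which gives (d). By ($*$), a cycle of thick edges in this part lies in one copy of $P$, and no path of thick edges joins the ends of a thin edge. This gives (c).

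We now enlarge the graph once for each $j\in J$. Let $F'$ be the current graph and let $\Gamma$ be the graph formed by its thin edges of colour $j$. Apply Theorem~\ref{grt} to $\Gamma$ with parameters $q$ and $N^2$, and extend each copy of $\Gamma$ in the resulting family to a copy of $F'$, using new vertices. Two of these copies meet in at most one vertex or in a common thin edge. Their union, with the copies of $P$ that they carry, is the next graph. Let $F$ be the final one.

Each enlargement preserves (a). Every subgraph with at most $N$ vertices lies in the union of a forest-like sequence of copies of $F'$. So for (c) and (d) it is enough to check that they survive gluing two graphs along at most one vertex or along a thin edge $ab$. For (d), add the edge $ab$ to the subgraph if both its ends are present, embed the two sides separately, and glue the two sums. For (c), a cycle lying in neither side consists of two $a$--$b$ paths of length at least two, one in each side. If it has at most one thin edge, then one of these paths has none. Together with $ab$ this path forms a shorter cycle in one side with exactly one thin edge, which is impossible.

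It remains to prove (b). Undoing the enlargements one at a time, we find a copy of $F_1$ in which, for each $j\in J$, all thin edges of intended colour $j$ have the same colour $\pi(j)$ under $\phi$. The disjoint gadgets show that $\pi$ is injective, so it extends to a permutation of $[q]$. By Lemma~\ref{labelled}(a), this copy of $F_1$ contains a member of $\cW$ whose vertices all have the same colour and on whose hyperedges $\phi$ always induces the same colouring of $P[L]$. Let $f$ be an edge of $P[L]$ with intended colour $i$. For every $j\neq i$, the gadget for $(f,j)$ shows that $f$ does not have colour $\pi(j)$ in this colouring. So it has colour $\pi(i)$.
\end{proof}

We now introduce the parameters which will show that a colour class is too simple to contain $H$. They depend on a fixed 3-connected graph $R$.

An \emph{atom} is a copy of $R$. A \emph{cluster} is a 2-connected graph which is a union of atoms, and its \emph{size} is the number of atoms it contains. Let $s(Y)$ be the largest size of a cluster in a graph $Y$, with $s(Y)=0$ if there is none. For $t\geq1$, let $\tau_t(Y)$ be the least size of an independent set $I$ with $s(Y-I)<t$, or $\infty$ if there is no such set. Neither parameter increases on passing to a subgraph, and $\tau_t$ is additive over components.

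\begin{definition}\label{deftame}
A graph $G$ with $t=s(G)\geq 1$ is \emph{tame} if it has the following two properties.
\begin{enumerate}[label=(T\arabic*)]
\item Some matching in $G$ contains an edge of every atom.
\item There are an independent set $I$ of size $\tau_t(G)$ with $s(G-I)<t$, a vertex $y\in I$, and an induced matching $M$ in $G-I$ such that, writing $I_0=I\setminus\{y\}$ and $G_0=G-I_0$:
\begin{enumerate}[label=(\alph*)]
\item no end of an edge of $M$ has a neighbour in $I_0$;
\item $s(G_0-M)<t$;
\item no edge of $M$ has its ends joined by a path all of whose edges lie in atoms of $G_0-M$.
\end{enumerate}
\end{enumerate}
\end{definition}

Let $\cA$ be a family of atoms in $G$ and let $A\in\cA$. We say that a vertex of $A$ is \emph{exposed} with respect to $\cA$ if it lies in another member of $\cA$, or has a neighbour outside $A$ which lies in a member of $\cA$. The weighting in the next proof is similar to those used for finding highly connected subgraphs of large chromatic number, as in \cite{nguyen}.

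\begin{lemma}\label{exposed}
Suppose that no atom in $G$ is properly contained in a 3-connected subgraph of $G$. Then every non-empty family $\cA$ of atoms in $G$ has a member with at most seven exposed vertices.
\end{lemma}

\begin{proof}
Consider triples $(\cB,Z,D)$, where $\emptyset\neq\cB\subseteq\cA$ and $Z,D\subseteq V(G)$ satisfy $2|Z|+|D|\leq7$, with the following property.
\begin{itemize}
\item[($\dagger$)] Let $A\in\cB$ and $v\in V(A)$. If $v$, or a neighbour of $v$ outside $A$, lies in a member of $\cA\setminus\cB$, then $v\in Z\cup D$ or $v$ has a neighbour in $Z\setminus V(A)$.
\end{itemize}
One such triple is $(\cA,\emptyset,\emptyset)$. Choose one for which the set $U=Z\cup\bigcup_{A\in\cB}V(A)$ is as small as possible. If $G[U]$ is 3-connected, then it is an atom $A$. In this case $\cB=\{A\}$ and $Z\subseteq V(A)$, so all exposed vertices of $A$ lie in $Z\cup D$ and we are done.

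Otherwise we can write $U=U_1\cup U_2$, where $C=U_1\cap U_2$ has size at most two, and $U_1\setminus C$ and $U_2\setminus C$ are non-empty with no edges between them. Each member of $\cB$ lies in exactly one of $U_1$ and $U_2$, which partitions $\cB$ into $\cB_1$ and $\cB_2$. We find a triple whose set $U$ lies within $U_1$, contradicting minimality.

Suppose first that one part is empty, say $\cB_2$. Then $U_2\setminus C\subseteq Z$, so the triple $(\cB,Z\cap U_1,D\cup C)$ satisfies the inequality. It satisfies ($\dagger$) because every vertex of $U_1$ with a neighbour in $U_2\setminus C$ lies in $C$.

Now suppose that both parts are non-empty. By symmetry we may assume that $2|Z\cap(U_1\setminus C)|+|D\cap (U_1\setminus C)|\leq3$. Then the triple $(\cB_1,(Z\cap U_1)\cup C,D\cap(U_1\setminus C))$ satisfies the inequality. To check ($\dagger$) we need only consider $v\in U_1\setminus C$. Such a vertex lies in no member of $\cB_2$, any neighbour it has in a member of $\cB_2$ lies in $C$, and any neighbour it has in $Z$ lies in $U_1$. So ($\dagger$) holds.
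\end{proof}

\begin{lemma}\label{tame}
A graph $G$ containing $R$ is tame in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ has vertex cover number at least $9$, and no atom in $G$ is properly contained in a 3-connected subgraph of $G$;
\item $G$ contains exactly one atom.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), take any vertex $y$ of the atom and any edge $e$ of the atom which avoids $y$. Then $I=\{y\}$ and $M=\{e\}$ satisfy (T2), and $M$ satisfies (T1).

In case (i), use Lemma~\ref{exposed} repeatedly to order the atoms as $A_1,A_2,\dots$ so that $A_i$ has at most seven exposed vertices with respect to $\{A_1,\dots,A_i\}$. Choosing in each $A_i$ an edge with no exposed end gives a matching, so (T1) holds. Next go through the atoms in order, choosing an unexposed vertex of $A_i$ whenever $A_i$ contains no vertex chosen so far. This gives an independent set meeting every atom, so $\tau_t(G)$ is finite, where $t=s(G)$.

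Call the clusters of size $t$ in $G$ \emph{top} clusters. Every block of the union of all atoms is a cluster, so the top clusters are among these blocks. In particular, two of them share at most one vertex. Deleting a set of vertices and edges makes $s$ smaller than $t$ exactly when the set meets every top cluster.

Let $I$ be a smallest independent set meeting every top cluster. Say that a top cluster $Q$ \emph{belongs} to $x\in I$ if $V(Q)\cap I=\{x\}$. By minimality, at least one top cluster belongs to each vertex of $I$. Make a list of all top clusters which belong to some vertex, and repeat the following step.
\begin{quote}
Let $\cA$ consist of all atoms in the clusters on the list. Choose $A\in\cA$ with at most seven exposed vertices. Let $Q$ be the cluster on the list containing $A$, and let $x$ be the vertex to which $Q$ belongs. Choose an edge $e_Q$ of $A$ which avoids $x$ and the exposed vertices, and remove $Q$ from the list.
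\end{quote}
The edge $e_Q$ exists because at most eight vertices are to be avoided. Stop as soon as there is a vertex $y\in I$ to which no cluster on the list belongs. Let $M$ be the set of edges $e_Q$ such that $Q$ belongs to $y$. These edges avoid $I$.

Consider the step at which such an edge $e_Q$ was chosen. Each vertex of $I_0$ then lay in a cluster on the list, and hence in a member of $\cA$, and it lay outside $Q$. As the ends of $e_Q$ were unexposed, (T2)(a) follows. Any edge of $M$ chosen later also lay in a member of $\cA$. It lies outside $Q$, since its cluster meets $Q$ only in $y$. So it is disjoint from $e_Q$ and not joined to $e_Q$ by an edge, and hence $M$ is an induced matching. Every top cluster which misses $I_0$ belongs to $y$ and contains an edge of $M$, which gives (T2)(b).

Finally, a path as in (T2)(c) would form with $e_Q$ a cycle in the union of all atoms, so would lie in the block $Q$. Its first edge would lie in an atom of $Q$ which contains an end of $e_Q$ but not the edge $e_Q$ itself. This is impossible, since the ends of $e_Q$ were unexposed.
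\end{proof}

The next lemma contains the main construction. The way in which we count apex vertices is adapted from Savery's treatment of the parameter $a(G)$ in \cite{savery}.

\begin{lemma}\label{key}
Let $G$ be tame, and put $t=s(G)$ and $\tau=\tau_t(G)$. Suppose that every $q$-Ramsey graph for $G$ is a $q$-Ramsey graph for $H$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s(H)\leq t$;
\item $\tau_t(H)\leq\tau$;
\item every connected subgraph $H'$ of $H$ with $\tau_t(H')\geq\tau$ satisfies $H'\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=|V(H)|$, let $S$ be a matching as in (T1), and let $I$, $y$, $M$, $I_0$, and $G_0$ be as in (T2). The minimality of $I$ gives $s(G_0)=t$. Hence $y$, and some edge of $M$, each lie in an atom of $G_0$. In particular $G-I$ has an edge.

We apply Lemma~\ref{prescribe} three times, always with the good set $S$. Each time, the resulting graph has the following property.
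\begin{itemize}
\item[($\ddagger$)] Every cluster with at most $N$ vertices which is monochromatic in the intended colouring lies in a member of $\cP$.
\end{itemize}
Indeed, embed the cluster in a sum as in Lemma~\ref{prescribe}(d). Each of its atoms lies within one bag. No gadget contains a monochromatic atom, so every edge of the cluster is thick. Any two of these edges lie on a common cycle of the cluster, so ($\ddagger$) follows from Lemma~\ref{prescribe}(c).

For (i), let $P$ be $G$ with all edges in colour 1, and let $L=V(P)$. By Lemma~\ref{prescribe}(b), the resulting graph is $q$-Ramsey for $G$. So its intended colouring contains a monochromatic $H$, and ($\ddagger$) gives $s(H)\leq t$.

For (ii), let $P$ consist of $q$ disjoint copies of $G-I$, one in each colour, and let $L=V(P)$. Apply Lemma~\ref{prescribe} with $r=q^{q\tau}$. Add an independent set of $q(\tau-1)+1$ new vertices, called \emph{apexes}, joined to all the vertices of all members of $\cP$. Suppose that some $q$-colouring of this graph has no monochromatic $G$. Colour each vertex of each member of $\cP$ by the list of colours on its edges to the apexes. Lemma~\ref{prescribe}(b) gives a copy of $P$ which contains a copy of $G-I$ in every colour, and to which each apex sends edges of only one colour. Some $\tau$ apexes use the same colour, giving a monochromatic $G$ after all. So the graph is $q$-Ramsey for $G$, and hence for $H$.

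Extend the intended colouring by giving all edges at each apex a single colour, with each colour used by at most $\tau$ apexes. Take a monochromatic $H$ and delete from it the apexes of its colour. By ($\ddagger$), what remains has no cluster of size at least $t$. This proves (ii).

For (iii) we build a more elaborate coloured graph $P$. Let $K$ be the set of pairs $(f,j)$ with $f\in E(G)$ and $j\in\{2,\dots,q\}$. Put $k=|K||M|$, and index the positions $1,\dots,k$ by the triples $(f,j,e)$ with $(f,j)\in K$ and $e\in M$. For each such triple fix a bijection between the ends of $e$ and the ends of $f$. Given a labelled linear $k$-uniform hypergraph $\cH$, to be chosen shortly, we take the following graphs.
\begin{itemize}
\item For each vertex $h$ of $\cH$, take a copy $X_h$ of $G$ in colour 1, all these copies being disjoint. We call them, and their vertices and edges, \emph{special}.
\item For each hyperedge $E$ of $\cH$ and each $(f,j)\in K$, take a copy $C(E,f,j)$ of $G_0-M$ in colour $j$, called a \emph{connector}. For each $e\in M$, identify the ends of $e$ in this connector with the ends of $f$ in $X_h$, where $h$ is the vertex of $E$ in position $(f,j,e)$. All other vertices of the connector are new.
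\end{itemize}
Since $M$ is an induced matching, no edge of a connector has two special ends. An edge of a connector with one special end is called a \emph{link}. The \emph{type} of a link in $C(E,f,j)$ consists of $(f,j)$ and the corresponding edge of $G_0-M$. Each hyperedge $E$ gives one link of each type. Its special end lies in a copy $X_h$, and the type determines both the position of $h$ in $E$ and the vertex of $G$ to which this end corresponds.

Let $d$ be the degree of $y$ in $G$. For each type, with $j$ the colour of its links and $p$ the position it determines, and for each colour $i\neq j$, take a star of $d$ hyperedges whose only shared vertex has position $p$ in all of them. Let $W$ be the disjoint union of these stars. Let $\cH$ and $\cW$ be given by Lemma~\ref{labelled} for $W$, with $n=N^2$ and with enough colours to record a $q$-colouring of $E(G)$ or of the set of types. We add two more kinds of graph.
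\begin{itemize}
\item Consider a member of $\cW$ and its star for a given type and colour $i$. The $d$ links of this type on the star have a common special end, and distinct other ends $w_1,\dots,w_d$. Add a copy of $G-I$ in colour $i$, called a \emph{tie}, identifying the neighbours of $y$ with $w_1,\dots,w_d$ and using new vertices for the rest. Do this for every star of every member of $\cW$.
\item Add $q$ further disjoint copies of $G-I$, one in each colour.
\end{itemize}

We observe that the vertex sets of the ties form a hypergraph with no circuit of length at most $N$; in particular no multiple edges arise. Indeed, suppose that there is such a circuit. Put the members of $\cW$ which own its ties into a forest-like sequence, and consider a tie $T$ of the circuit whose owner comes last. Ties with the same owner are disjoint, so the neighbours of $T$ on the circuit have earlier owners. The two vertices of the circuit that $T$ shares with these neighbours lie in connectors on two different hyperedges of its star. So the owner of $T$ shares two hyperedges with earlier terms, which is impossible.

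Let $P$ be the coloured graph just constructed, and let $L$ be its set of non-special vertices.

\begin{claim}\label{force}
Let $\phi$ be a $q$-edge-colouring of $P$ which agrees with the intended colouring on $P[L]$. Then $\phi$ contains a monochromatic $G$, or a monochromatic copy of $G_0$ in which every vertex corresponding to a neighbour of $I_0$ lies in $L$.
\end{claim}

By Lemma~\ref{labelled}(a) there is a member of $\cW$ on which all special copies are coloured alike by $\phi$, and the colour of a link under $\phi$ depends only on its type. Suppose that the links of some type have a colour $i$ other than their intended one. The tie for this type and colour $i$, together with the $d$ links and their common special end, is a copy of $G_0$ in colour $i$. Its only special vertex plays the role of $y$, which has no neighbour in $I_0$, as required.

So we may assume that all connectors on this member have their intended colours. If its special copies are not monochromatic, then there is a pair $(f,j)\in K$ such that $f$ has colour $j$ in all of them. For any hyperedge $E$ of the member, $C(E,f,j)$ together with $|M|$ copies of $f$ is then a copy of $G_0$ in colour $j$. Its special vertices are the ends of the edges of $M$, so Claim~\ref{force} follows from (T2)(a).

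\begin{claim}\label{safe}
In the intended colouring of $P$, every monochromatic cluster $Q$ with at most $N$ vertices and no special edge has size less than $t$.
\end{claim}

Ties are vertex-disjoint from connectors of their own colour. So $Q$ lies in one of the $q$ extra copies of $G-I$, or in the union of the ties, or in the union of the connectors. In the second case, $Q$ lies in a single tie, because it is 2-connected and the ties form no short circuit. Thus the first two cases follow from $s(G-I)<t$.

In the third case, Lemma~\ref{labelled}(b) and ($*$) show that $Q$ lies in the connectors on some hyperforest in $\cH$. Consider the connectors and special copies on this hyperforest. Joining each connector to the special copies it meets gives a forest $\mathcal{T}$, since different connectors on the same hyperedge use different positions. It follows that these connectors and special copies form a sum of copies of $G_0$ and $G$. So each atom of $Q$ lies in a single connector.

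Suppose that $Q$ has edges in two connectors, and take a cycle of $Q$ through two such edges. Let $C$ be a leaf of the smallest subtree of $\mathcal{T}$ containing all the connectors used by the cycle. Then $C$ meets the other connectors used only in the ends of one edge of $M$, so the part of the cycle in $C$ is a path joining these ends. Each edge of this path lies in an atom of $Q$, which must lie in $C$. This contradicts (T2)(c). Hence $Q$ lies in a single connector, and Claim~\ref{safe} follows from (T2)(b).

Now apply Lemma~\ref{prescribe} to $P$ and $L$ with $r=q^{q\tau}$. Add an independent set of $q(\tau-1)$ apexes, joined to the vertices of $L$ in every member of $\cP$. Give all edges at each apex the same intended colour, with each colour used by exactly $\tau-1$ apexes. Call the resulting graph $F$.

Suppose that some $q$-colouring of $F$ has no monochromatic $G$. As before, after permuting the colours we find a copy of $P$ in which $P[L]$ has its intended colouring and each apex sends edges of only one colour to $L$. Since $P[L]$ contains a copy of $G-I$ in every colour, no colour is used by $\tau$ apexes. So each colour is used by exactly $\tau-1=|I_0|$ of them. A monochromatic copy of $G_0$ as in Claim~\ref{force} would then extend to a monochromatic $G$. This contradiction shows that $F\rightarrow(G)_q$.

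The intended colouring of $F$ therefore contains a monochromatic copy of $H'$. Suppose that this copy has no special edge. It is connected, so all its apexes have its colour, and there are at most $\tau-1$ of them. As $\tau_t(H')\geq\tau$, deleting them leaves a cluster of size at least $t$. This contradicts ($\ddagger$) and Claim~\ref{safe}. So the copy of $H'$ has a special edge, and its colour is 1. By the construction of $P$ and Lemma~\ref{prescribe}(a), every edge of colour 1 at a special vertex lies in the special copy containing that vertex. As $H'$ is connected, it lies within a special copy of $G$. This proves (iii).
\end{proof}

We can now deduce our main results.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H\sim_q G$. We first choose $R$ so that both $G$ and $H$ are tame.

In case (i), consider the 3-connected subgraphs of $G$ with vertex cover number at least 9, and let $R$ be one with as many edges as possible. By ($**$), the graphs $G$ and $H$ contain the same 3-connected graphs. So Lemma~\ref{tame}(i) applies to both of them.

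In case (ii), let $R$ be a 3-connected graph with exactly one copy in $G$. Then $G$ is tame, with $s(G)=\tau_1(G)=1$, and $H$ contains $R$ by ($**$). By Lemma~\ref{key}(ii), only one component of $H$ contains an atom. By Lemma~\ref{key}(iii), this component is isomorphic to a subgraph of $G$. So $H$ contains exactly one atom and is tame.

In either case we may apply Lemma~\ref{key} in both directions. Part (i) gives $s(G)=s(H)$; call this number $t$. Part (ii) then gives $\tau_t(G)=\tau_t(H)$. Since $G$ is connected, part (iii) with the roles of $G$ and $H$ exchanged gives $G\subseteq H$. Let $H'$ be a component of $H$ containing a copy of $G$. Then $\tau_t(H')\geq\tau_t(G)$, so part (iii) gives $H'\subseteq G$. Hence $H'$ is isomorphic to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A 3-connected graph satisfies condition (ii) of Theorem~\ref{main}, since it contains exactly one copy of itself. We check condition (i) in the other two cases.

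Nguyen \cite[Proposition 4.4]{nguyen} showed that a graph of chromatic number $\chi\geq4k-1$ has a $(k+1)$-connected subgraph of chromatic number at least $\chi-2k+1$. So if $\chi(G)\geq13$, then $G$ has a 3-connected subgraph of chromatic number at least 10. This subgraph has vertex cover number at least 9.

For the average degree, we show by induction that a graph on $n\geq3$ vertices which fails condition (i) has at most $8(n-2)$ edges. This is clear for $n\leq8$, so let $n\geq 9$. If the graph is 3-connected, then it has a vertex cover of size 8, and so at most $28+8(n-8)$ edges. Otherwise it is the union of two subgraphs on $n_1,n_2\geq3$ vertices with $n_1+n_2=n+2$. It then has at most $8(n_1-2)+8(n_2-2)=8(n-2)$ edges.
\end{proof}

\section{Extensions and open problems}

In this section we use Lemma~\ref{prescribe} with a different choice of $S$ to prove Theorem~\ref{two}. We then describe what is left of the question of Fox et al.

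\subsection{2-connected graphs}

Call a tree-decomposition \emph{narrow} if any two adjacent bags share at most two vertices. Let $m(Y)$ be the least integer $m$ such that the graph $Y$ has a narrow tree-decomposition in which each bag spans at most $m$ edges. This parameter does not increase on passing to a subgraph, and it equals the maximum of its values on the blocks of $Y$.

We use the following fact: if $C$ is a cycle and $ab$ is one of its edges, then in any tree-decomposition of a graph containing $C$, some bag spans two edges of $C-ab$. To see this, root the tree at a bag containing $a$ and $b$. For each vertex of $C$ consider the bag nearest the root which contains it, and choose $z\in V(C)\setminus\{a,b\}$ for which this bag is as far from the root as possible. That bag contains both neighbours of $z$ on $C$. In particular, $m(Y)\geq2$ whenever $Y$ has a cycle.

\begin{lemma}\label{blocks}
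Let $G$ be a graph with a cycle, and let $B$ be a 2-connected graph with $m(B)\geq m(G)$ and $B\not\subseteq G$. Then some graph is $q$-Ramsey for $G$ but not for $B$.
\end{lemma}

\begin{proof}
Put $m=m(G)\geq2$, and take a rooted narrow tree-decomposition of $G$ in which each bag spans at most $m$ edges. Work through the bags from the root outwards. Whenever a bag spans exactly $m$ edges and none of them has yet been chosen, choose one which is not spanned by the parent bag. This is possible because the two bags share at most one edge. Let $S$ be the set of chosen edges.

An edge chosen at a bag is spanned only by that bag and its descendants, and a bag inherits at most one edge from its parent. So each bag spans at most one edge of $S$, and at most $m-1$ edges outside $S$. By the definition of $m$ we have $S\neq\emptyset$. By the fact above, each cycle has at least two edges outside $S$. Thus $S$ is good.

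Apply Lemma~\ref{prescribe} with $N=|V(B)|$, with $P$ equal to $G$ in colour 1, and with $L=V(P)$. By part (b), the resulting graph $F$ is $q$-Ramsey for $G$. We show that its intended colouring has no monochromatic $B$. Here $J=\{2,\dots,q\}$, so all edges of colour 1 are thick. By part (c), a copy of $B$ in colour 1 would lie in a single copy of $G$, contrary to assumption.

By part (d), a copy of $B$ in a colour $j\geq2$ would embed in a sum of gadgets and copies of $G$ in colour 1. Replace each bag of this sum by our tree-decomposition of $G$, joining neighbouring decompositions at bags which contain the shared vertex or edge, if there is one. The result is a narrow tree-decomposition in which each bag spans at most $\max\{1,m-1\}=m-1$ edges of colour $j$. This contradicts $m(B)\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $H\sim_q G$. By Theorem~\ref{grt} and ($*$), every forest has $q$-Ramsey graphs of arbitrarily large girth, so $H$ has a cycle. Take a block $B$ of $H$ with $m(B)=m(H)$, which is necessarily 2-connected. If $m(B)>m(G)$, then $B\not\subseteq G$, and Lemma~\ref{blocks} contradicts $H\sim_qG$. So $m(H)\leq m(G)$.

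Applying Lemma~\ref{blocks} with $H$ and $G$ in place of $G$ and $B$, we deduce that $G\subseteq H$. Let $B'$ be a block of $H$ containing a copy of $G$. Then $m(B')\geq m(G)$, so Lemma~\ref{blocks} gives $B'\subseteq G$. Hence $B'$ is isomorphic to $G$.
\end{proof}

\subsection{Related open problems}

Suppose that $G$ and $H$ are non-isomorphic, connected, and Ramsey equivalent. By Theorem~\ref{main}, every 3-connected subgraph of either graph has a vertex cover of size at most 8 and occurs in that graph at least twice. Both graphs therefore have chromatic number at most 12, and all their subgraphs have average degree less than 16. By Theorem~\ref{two} at least one of them has a cut vertex, and by \cite{attwa} they are not trees. We have not been able to rule out such a pair, so the question from \cite{fox} remains open in the following form.

\begin{question}
Is there a pair of non-isomorphic connected Ramsey equivalent graphs in which every 3-connected subgraph has vertex cover number at most $8$?
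\end{question}

The bound on the vertex cover number enters only in Lemma~\ref{tame}, where it leaves room to keep the matching $M$ away from $I_0$. Our construction needs this because it gives no control over the colour of an edge between an apex and a special vertex. Controlling such edges, or avoiding them in another way, seems necessary for treating graphs built from small pieces such as triangles.

A natural intermediate step would be to replace the block in Theorem~\ref{two} by a component.

\begin{question}
Is every 2-connected graph Ramsey isolated?
\end{question}

\end{document}
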